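\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Density in intrinsic Sobolev spaces]{Density of smooth maps in intrinsic higher order Sobolev spaces}
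\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact Riemannian manifold $N$, we consider the intrinsic Sobolev space of maps into $N$ whose covariant derivatives up to order $k\ge2$ belong to $L^p$. When $kp$ is less than the dimension of the domain, this space is strictly larger than the Sobolev space defined by an embedding of $N$. We prove that the smaller space is always strongly dense in the larger one. It follows that, for $kp<m$, smooth maps on the cube $Q^m$ are dense in the intrinsic space if and only if $\pi_{\floor{kp}}(N)$ is trivial. Convent and Van Schaftingen had shown this condition to be necessary. We also give a necessary and sufficient condition when the domain is a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

For maps into a Euclidean space there is one natural Sobolev space of order $k$, and convolution shows that smooth maps are dense in it. For maps into a manifold, higher order derivatives can be measured either in an ambient space or covariantly, and the two choices lead to different spaces.

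More precisely, let $N\subset\R^\nu$ be a smooth compact connected submanifold without boundary, of positive dimension. Let $M$ be either the cube $Q^m=(-1,1)^m$ or a smooth compact Riemannian manifold of dimension $m$, possibly with boundary. Throughout the paper, $k\ge2$ is an integer and $1\le p<\infty$. The \emph{extrinsic} Sobolev space is
\[
W^{k,p}(M;N)=\bigl\{u\in W^{k,p}(M;\R^\nu): u\in N\text{ almost everywhere}\bigr\}.
\]
The \emph{intrinsic} Sobolev space $\cW^{k,p}(M;N)$, introduced by Convent and Van Schaftingen \cite{CVS}, consists of the maps whose weak covariant derivatives $\nabla u,\dots,\nabla^ku$ belong to $L^p$; see Definition~\ref{defIntrinsic}. A sequence $(u_n)$ converges strongly to $u$ in this space when $\nabla^su_n\to\nabla^su$ in $L^p$ for $s=0,\dots,k$. This is the natural setting for higher order energies that do not depend on an embedding, such as the energy $\int\abs{\nabla^2u}^2$ studied by Moser \cite{Moser} and Scheven \cite{Scheven}.

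The extrinsic space is contained in the intrinsic one, with equality when $kp\ge m$. When $kp<m$ the inclusion is strict \cite{CVS}. For example, if $\gamma:\R\to N$ is a unit speed geodesic, the map $u(x)=\gamma(\abs x^{-\alpha})$ belongs to $\cW^{k,p}(Q^m;N)$ for $0<\alpha<(m-kp)/p$. Its derivative is not in $L^{kp}$ when $\alpha\ge(m-kp)/(kp)$, whereas the Gagliardo--Nirenberg inequality gives $Du\in L^{kp}$ for every extrinsic map.

The strong density of smooth maps is well understood in the extrinsic spaces. After the work of Bethuel \cite{Bethuel} and of Hang and Lin \cite{HL} for $k=1$, Bousquet, Ponce and Van Schaftingen \cite{BPVS15} proved that, for $kp<m$, smooth maps are dense in $W^{k,p}(Q^m;N)$ if and only if $\pi_{\floor{kp}}(N)$ is trivial. Detaille \cite{Detaille} extended this result to general domains and to all fractional orders. In the intrinsic space, Convent and Van Schaftingen \cite{CVS} showed that the triviality of $\pi_{\floor{kp}}(N)$ is still necessary. To our knowledge, its sufficiency has remained open for every $k\ge2$. The higher order extrinsic arguments rely on the Gagliardo--Nirenberg inequality, which is precisely what fails here.

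We first show that, whatever the topology of $M$ and $N$, the intrinsic space is the closure of the extrinsic one.

\begin{theorem}\label{thmMain}
For every $k\ge2$ and $1\le p<\infty$, the set $W^{k,p}(M;N)$ is dense in $\cW^{k,p}(M;N)$.
\end{theorem}

This leads to the solution of the density problem on the cube.

\begin{theorem}\label{thmCube}
If $kp<m$, then $C^\infty(\overline{Q^m};N)$ is dense in $\cW^{k,p}(Q^m;N)$ if and only if $\pi_{\floor{kp}}(N)$ is trivial.
\end{theorem}

On a closed manifold, the answer involves the global condition found by Hang and Lin.

\begin{theorem}\label{thmClosed}
Assume that $M$ is a closed manifold and that $kp<m$. Then $C^\infty(M;N)$ is dense in $\cW^{k,p}(M;N)$ if and only if every continuous map from the $\floor{kp}$-dimensional skeleton of a triangulation of $M$ into $N$ extends continuously to $M$.
\end{theorem}

For instance, when $m\ge5$, all maps on $Q^m$ with finite intrinsic Hessian energy are strong limits of smooth maps if and only if $\pi_4(N)$ is trivial.

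The strategy comes from the work of Bousquet, Ponce and Van Schaftingen \cite{BPVS17} on the density of \emph{bounded} Sobolev maps into a noncompact manifold. They adapt Bethuel's method of good and bad cubes so that a good cube also controls the size of the map. On the bad cubes, they open the map and extend it by zero-degree homogenization from a skeleton. The dimension of this skeleton is low enough for the Sobolev embedding to supply the missing bound, except in a critical case where they need a trimming property.

In our problem $N$ is compact, but the jet $(u,\nabla u,\dots,\nabla^{k-1}u)$ takes its values in a noncompact bundle, and the missing bound is $Du\in L^{kp}$. The Sobolev embedding supplies this bound on a skeleton of dimension $\floor{kp}$, including in the critical case.

A new difficulty arises on the good cubes. We cannot smoothen $u$ there, because the products of derivatives that appear in a convolution need not be integrable. We therefore keep $u$ on the good cubes and look for smaller bad cubes inside them, at all scales. Each modification has a transition layer, where it multiplies the cost of all finer modifications by a constant, and these layers can be nested to any depth.

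To prevent the constants from accumulating, we place each layer where it carries only a small fraction of the energy of the nearby bad cubes. That energy is never used at finer scales, so it pays for the layer. This absorption is in the spirit of Widman's hole filling \cite{Widman}. The bad cubes are selected from coarse to fine scales, while the map is modified from fine to coarse scales.

The paper is organized as follows. Section~\ref{secSpaces} contains the definition and the basic properties of intrinsic Sobolev maps. In Section~\ref{secTools} we combine the opening and the homogenization into a single operation with local estimates. The multiscale construction is carried out in Section~\ref{secLocal}, and the three theorems are deduced in Section~\ref{secProofs}.

\section{Intrinsic Sobolev maps}\label{secSpaces}

\subsection{Weak covariant derivatives}

Let $\Omega\subset\R^m$ be a bounded open set. For a smooth map $u:\Omega\to N$, we set $\nabla^0u=u$ and $\nabla^1u=Du$, and we define $\nabla^{s+1}u$ as the tangential part of $D(\nabla^su)$. Thus, for $s\ge1$, $\nabla^su(x)$ is an $s$-linear map with values in $T_{u(x)}N\subset\R^\nu$. Denoting by $B$ the second fundamental form of $N$, we have for every $e\in\R^m$
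\begin{equation}\label{eqGauss}
\partial_eu=\nabla^1u(e),\qquad
\partial_e(\nabla^su)=\nabla^{s+1}u(e,\cdot)+B(u)\bigl(\nabla^1u(e),\nabla^su\bigr)\quad(s\ge1).
\end{equation}
We write $\bu=(u,\nabla^1u,\dots,\nabla^{k-1}u)$, and we use Hilbert--Schmidt norms for tensors. In terms of the embedding of $N$, the definition of \cite{CVS} reads as follows.

\begin{definition}\label{defIntrinsic}
A measurable map $u:\Omega\to N$ has \emph{weak covariant derivatives} $\nabla^1u,\dots,\nabla^ku$ if these are measurable tensor fields with values in $T_uN$ such that, for every $\psi\in C^1_c$, the function $\psi(\bu)$ is weakly differentiable, with derivative given by the chain rule and \eqref{eqGauss}. The map $u$ belongs to $\cW^{k,p}(\Omega;N)$ if moreover $\nabla^1u,\dots,\nabla^ku\in L^p(\Omega)$.
\end{definition}

On a Riemannian manifold $M$, one also uses the Levi-Civita connection of $M$. In a chart, this changes $\nabla^su$ by a linear combination of lower order covariant derivatives with smooth coefficients. Strong convergence amounts to the convergence in measure of the covariant derivatives together with the convergence of their $L^p$ norms, so it does not depend on the embedding of $N$.

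We fix Borel representatives of all maps and tensors. We also fix $\zeta\in C_c^\infty$, with values in $[0,1]$ and equal to $1$ near the origin, and we set $\zeta_n=\zeta(\cdot/n)$.

\begin{lemma}\label{lemLines}
Let $\nabla^1u,\dots,\nabla^ku$ be measurable tensor fields tangent along $u$, with $\nabla^ku\in L^p(\Omega)$. If they are weak covariant derivatives of $u$, then for every $e\in\R^m\setminus\{0\}$ the jet $\bu$ is locally absolutely continuous and satisfies \eqref{eqGauss} on almost every line parallel to $e$. Conversely, this property in the coordinate directions implies that they are weak covariant derivatives.
\end{lemma}

\begin{proof}
On almost every line, $\abs{\nabla^ku}$ is integrable, and all the functions $\zeta_n(\bu)$ and $\zeta_n(\bu)\bu$ have locally absolutely continuous representatives with the expected derivatives. Let $O$ be the relatively open subset of the line where some $\zeta_n(\bu)$ is positive. It has full measure in the part of the line contained in $\Omega$. On $O$, the jet $\bu$ is locally absolutely continuous and satisfies \eqref{eqGauss}. Since $B$ takes normal values,
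\[
\bigl|\partial_e\abs{\nabla^su}\bigr|\le\abs{\nabla^{s+1}u(e,\cdot)}\qquad(1\le s<k).
\]
Hence $\abs{\nabla^{k-1}u},\dots,\abs{\nabla^1u}$ are successively bounded on each component of $O$. If such a component had an endpoint in $\Omega$, some $\zeta_n(\bu)$ would equal $1$ there by continuity, which is impossible. This proves the first assertion.

For the converse, $\psi(\bu)$ is absolutely continuous on almost every coordinate line, and its partial derivatives are bounded by a multiple of $1+\abs{\nabla^ku}$.
\end{proof}

In particular, for $u\in\cW^{k,p}(\Omega;N)$ we have
\begin{equation}\label{eqKato}
\abs{\nabla^su}\in W^{1,p}(\Omega),\qquad\bigl|D\abs{\nabla^su}\bigr|\le\abs{\nabla^{s+1}u}\qquad(1\le s<k).
\end{equation}
The definition in \cite{CVS} only requires $\nabla^ku\in L^p$. On $M$ this makes no difference: the same argument along lines, followed by the Poincar\'e inequality for truncations, gives successively $\abs{\nabla^{k-1}u},\dots,\abs{\nabla^1u}\in L^p$.

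If $u$ and $\Phi$ are smooth, then $\nabla^i(u\circ\Phi)$ is a sum of terms of the form
\begin{equation}\label{eqFaa}
(\nabla^su\circ\Phi)\bigl(D^{i_1}\Phi,\dots,D^{i_s}\Phi\bigr),\qquad i_1+\dots+i_s=i,\quad i_1,\dots,i_s\ge1.
\end{equation}
We need this formula for Sobolev maps.

\begin{lemma}\label{lemComposition}
Let $u\in\cW^{k,p}(\Omega;N)$, let $\Omega'$ be a bounded open subset of a Euclidean space, and let $T$ be a locally finite union of affine subspaces of codimension at least two. Let $\Phi:\Omega'\setminus T\to\Omega$ be smooth. Assume that the terms \eqref{eqFaa} belong to $L^p(\Omega')$ for $i\le k$. Assume also that, for each of the countably many functions
\begin{equation}\label{eqCountable}
h=\abs{\nabla^su}\quad(1\le s<k),\qquad h=\zeta_n(\bu)\bu\quad(n\ge1),
\end{equation}
we have $h\circ\Phi\in W^{1,1}_{\mathrm{loc}}(\Omega'\setminus T)$ and the chain rule holds. Then $u\circ\Phi\in\cW^{k,p}(\Omega';N)$, and its covariant derivatives are given by \eqref{eqFaa}.
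\end{lemma}

\begin{proof}
Almost every coordinate line avoids $T$, and on almost every such line the functions $\abs{\nabla^su}\circ\Phi$ with $s<k$ are locally bounded. Thus $\bu\circ\Phi$ coincides locally on the line with some $(\zeta_n(\bu)\bu)\circ\Phi$. It is therefore locally absolutely continuous and obeys the chain rule. We may then repeat the smooth computation along the line and apply Lemma~\ref{lemLines}.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lemCompact}
Let $(u_n)$ be a sequence in $\cW^{k,p}(\Omega;N)$ such that $(\abs{\nabla^su_n}^p)_n$ is equi-integrable for $s=1,\dots,k$. Then there exists $u\in\cW^{k,p}(\Omega;N)$ such that, along a subsequence, $\nabla^su_n\to\nabla^su$ almost everywhere and in $L^p$ for $s<k$, and $\nabla^ku_n\to\nabla^ku$ weakly in $L^p$.
\end{lemma}

\begin{proof}
For each $i$, the sequence $(\zeta_i(\bu_n)\bu_n)_n$ is bounded in $W^{1,1}(\Omega)$. Since $(\bu_n)$ is bounded in $L^p$, the Rellich theorem and a diagonal argument give a subsequence of $(\bu_n)$ that converges almost everywhere, and hence in $L^p$. We may also assume that $(\nabla^ku_n)$ converges weakly in $L^p$; for $p=1$ this uses the Dunford--Pettis theorem.

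For $\psi\in C^1_c$, the derivative of $\psi(\bu_n)$ has the form $a(\bu_n)+b(\bu_n)\nabla^ku_n$, with $a$ and $b$ bounded and continuous. This identity passes to the limit, and so does the tangency of the tensors.
\end{proof}

\subsection{Comparison with the extrinsic space}

For $u\in W^{k,p}(M;N)$, the Gagliardo--Nirenberg inequality \cite{Nirenberg} gives $D^su\in L^{kp/s}$ for $1\le s\le k$, with continuous dependence on $u$. The tensor $\nabla^iu$ is a sum of products of derivatives of $u$ of total order at most $i$, with coefficients that depend smoothly on $u$. Hence \emph{the inclusion of $W^{k,p}(M;N)$ into $\cW^{k,p}(M;N)$ is continuous}.

The next lemma identifies what an intrinsic map lacks in order to be extrinsic. The two spaces are compared in detail in \cite{CVS}; we prove the statement that we use.

\begin{lemma}\label{lemExtrinsic}
If $u\in\cW^{k,p}(\Omega;N)$ and $Du\in L^{kp}(\Omega)$, then $u\in W^{k,p}_{\mathrm{loc}}(\Omega;\R^\nu)$.
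\end{lemma}

\begin{proof}
Fix a unit vector $e$ and a cylinder in $\Omega$ made of segments $I$ parallel to $e$. Set $\gamma_s=\nabla^su(e,\dots,e)$. By Lemma~\ref{lemLines}, on almost every segment $\gamma_s$ is the derivative of order $s-1$ of $\gamma_1$ in a parallel orthonormal frame along $u|_I$. The one-dimensional Gagliardo--Nirenberg inequality and Young's inequality give
\[
\int_I\abs{\gamma_s}^{kp/s}\le C\int_I\bigl(1+\abs{\gamma_1}^{kp}+\abs{\gamma_k}^p\bigr)\qquad(1\le s\le k).
\]
By \eqref{eqGauss}, we have $u|_I\in W^{k,1}(I)$, and $\abs{\partial_e^ku}$ is bounded by a sum of products $C\abs{\gamma_{s_1}}\dotsm\abs{\gamma_{s_r}}$ with $s_1+\dots+s_r=k$. By H\"older's inequality and Fubini's theorem, $\partial_e^ku\in L^p_{\mathrm{loc}}(\Omega)$ in the sense of distributions. The conclusion follows because the operators $\partial_e^k$ span all the partial derivatives of order $k$.
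\end{proof}

In low dimensions, the integrability of $Du$ follows from \eqref{eqKato}.

\begin{lemma}\label{lemSobolev}
Let $P$ be a cube or a simplex of dimension $d\le kp$. Let $h_1,\dots,h_k\in L^p(P)$ be nonnegative and weakly differentiable up to index $k-1$, with $\abs{Dh_s}\le Ch_{s+1}$ for $s<k$. Then
\[
\norm{h_1}_{L^{kp}(P)}\le C'\sum_{s=1}^k\norm{h_s}_{L^p(P)}.
\]
If a sequence of such families, with the same constant $C$, converges in $L^p(P)$, then the functions $h_1^{kp}$ are equi-integrable.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Otherwise, since $d\le kp$, the Sobolev inequality gives for every $t\ge0$ and $1\le s<k$
\[
\norm{(h_s-t)_+}_{L^{kp/s}}\le C''\bigl(\norm{(h_s-t)_+}_{L^1}+\norm{h_{s+1}}_{L^{kp/(s+1)}(\{h_s>t\})}\bigr).
\]
Both assertions follow by downward induction on $s$. We take $t=0$ for the first one and let $t\to\infty$ for the second one.
\end{proof}

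\section{Main tools}\label{secTools}

In this section we assume that $kp<m$. We set $\ell=\floor{kp}$, and we fix $q\in(p,p+1]$ such that $kq<\ell+1$. For $A\subset\R^m$ and $r>0$ we write
\[
A^r=A+[-r,r]^m,\qquad Q_r(x)=\{x\}^r.
\]
The derivatives of a map $w$ are measured at the scale $\eps$ by
\[
F_\eps(w)=\sum_{s=1}^k\eps^{s-k}\abs{\nabla^sw}.
\]
This quantity is nonincreasing in $\eps$.

We call a convex function $G:[0,\infty)\to[0,\infty)$ \emph{admissible} if $G(t)/t^p$ is nondecreasing, unbounded and at least $1$ for $t>0$, and if
\begin{equation}\label{eqDoubling}
G(st)\le s^qG(t)\qquad\text{for all }s\ge1\text{ and }t\ge0.
\end{equation}
For every nonnegative $g\in L^p(\Omega)$ there is an admissible $G$ such that $G(g)\in L^1(\Omega)$. Indeed, as in de la Vall\'ee Poussin's lemma, there is a concave unbounded nondecreasing function $\phi\ge1$ with $g^p\phi(g)\in L^1$, and one takes $G(t)=p\int_0^ts^{p-1}\phi(s)^{q-p}\dif s$.

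\subsection{Zero-degree homogenization}

We use a smooth version of the retraction onto the $\ell$-dimensional skeleton, similar to the thickening of \cite{BPVS15}. A \emph{unit cube} is a set $z+[0,1]^m$ with $z\in\Z^m$. Let $T$ be the set of points having at least $\ell+1$ coordinates in $\Z+\frac12$.

\begin{lemma}\label{lemRetraction}
There exist smooth maps $\rho:\R^m\setminus T\to(0,1]$ and $R:\R^m\setminus T\to\R^m$ with the following properties for every unit cube $Q$.
\begin{enumerate}
\item[$(i)$] We have $R(Q\setminus T)\subset Q$, $\abs{D^sR}\le C\rho^{-s}$ for $1\le s\le k$, and $\int_Q\rho^{-kq}\le C$.
\item[$(ii)$] For each face $P$ of $Q$ of dimension $d\le\ell$ there is a smooth map $\pi_P:[-1,1]^d\to P$, with $\abs{D\pi_P}\le C$, such that for every Borel function $H\ge0$,
\[
\int_Q\rho^{-kp}\,H\circ R\le C\sum_P\int_{[-1,1]^d}H\circ\pi_P.
\]
\end{enumerate}
\end{lemma}

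\begin{proof}
Let $\delta(x)$ be the distance from $x$ to $T$ in the maximum norm. It is the $(\ell+1)$-th smallest of the numbers $\dist(x_i,\Z+\frac12)$. Let $\rho$ be a small multiple of the regularized distance to $T$ \cite[Chapter VI]{Stein}. We may assume that $c\delta\le\rho\le\delta/2$, that $\abs{D^s\rho}\le C\rho^{1-s}$, and that $\rho$ is $\frac12$-Lipschitz for the maximum norm.

Take a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define
\[
R_i(x)=n+\chi\Bigl(\frac{x_i-n-\frac12}{\rho(x)}\Bigr)\qquad\text{if }x_i\in[n,n+1],\ n\in\Z.
\]
Since $\rho\le\frac14$, the map $R$ is smooth outside $T$. Since $T$ has codimension $\ell+1>kq$, assertion $(i)$ follows.

To prove $(ii)$, we may take $Q=[0,1]^m$, and we set $\xi_i=x_i-\frac12$. For a face $P$ with set of free directions $I$, the map $\pi_P$ applies $\chi$ to each coordinate in $I$. For $I\subset\{1,\dots,m\}$, let $X_I$ be the set of $x\in Q\setminus T$ such that $\abs{\xi_i}<\rho(x)$ exactly when $i\in I$. This set is empty unless $d=\#I\le\ell$.

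On $X_I$ we have $R(x)=\pi_P(\xi_I/\rho(x))$, where the face $P$ is determined by the signs of the remaining coordinates $\xi_{I^c}$. Moreover, $\delta(x)$ equals the $(\ell+1-d)$-th smallest of the numbers $\abs{\xi_i}$ with $i\notin I$, which we denote by $\delta_I(\xi_{I^c})$.

Fix $\xi_{I^c}$. The map $\xi_I\mapsto y=\xi_I/\rho(x)$ is injective on the corresponding slice of $X_I$. Indeed, if two points have the same image $y\in(-1,1)^d$, the Lipschitz bound forces their values of $\rho$ to coincide. The Jacobian of this map is $\rho^{-d}(1-y\cdot D_I\rho)\ge\rho^{-d}/2$. Therefore
\[
\int_{X_I}\rho^{-kp}H\circ R\le C\int_{[-\frac12,\frac12]^{m-d}}\delta_I^{\,d-kp}\dif\xi_{I^c}\ \sum_P\int_{[-1,1]^d}H\circ\pi_P.
\]
The first integral on the right is finite, since $\delta_I$ is the distance to a union of subspaces of codimension $\ell+1-d>kp-d$.
\end{proof}

\subsection{Opening and homogenizing a map}

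We now compose a Sobolev map with $R$. As in the opening technique of Brezis and Li \cite{BL}, developed in \cite{BPVS15,BPVS17}, the skeleton is put in general position by an averaging argument, which goes back to \cite{FF,HKL}.

\begin{proposition}\label{propOperation}
There exists $C_0=C_0(m,k,p,q)\ge1$ with the following property. Let $G$ be admissible, let $\eps,t>0$, let $E$ be a compact set with $E^{10\eps}\subset\Omega$, and let $w\in\cW^{k,p}(\Omega;N)$. Then there exists $\tilde w\in\cW^{k,p}(\Omega;N)$ which coincides with $w$, together with its covariant derivatives, almost everywhere outside $E^{10\eps}$, and which satisfies:
\begin{enumerate}
\item[$(i)$] for every Borel set $A\subset\Omega$,
\[
\int_AG(F_\eps(\tilde w))\le C_0\int_{A^{10\eps}\cap\Omega}G(F_\eps(w));
\]
\item[$(ii)$] for every Borel set $A\subset\Omega$,
\[
\int_A\min\{\abs{D\tilde w},t\}^{kp}\le C_0\int_{A^{10\eps}\cap\Omega}\min\{\abs{Dw},t\}^{kp};
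\]
\item[$(iii)$] for every $x\in E$,
\[
\int_{E\cap Q_\eps(x)}\abs{D\tilde w}^{kp}\le C_0\,\eps^m\biggl(\eps^{(k-1)p}\fint_{Q_{10\eps}(x)}F_\eps(w)^p\biggr)^k.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling we may assume that $\eps=1$, at the cost of replacing $G$ by a function that still satisfies \eqref{eqDoubling}. This is the only growth property used below.

Take a nonnegative $\varphi\in C_c^\infty((-1,1)^m)$ whose integer translates add up to $1$. For $z\in\Z^m\cap E^4$, let $a_z$ be independent random vectors, uniformly distributed in a small ball centered at $0$, and set
\[
\tau(y)=y+\sum_{z\in\Z^m\cap E^4}\varphi(y-z)\,a_z.
\]
The radius of the ball is chosen, depending only on $m$, so that $\abs{\tau(y)-y}\le1$ and $\abs{D\tau-\mathrm{Id}}\le\frac12$. Thus $\tau$ is a diffeomorphism. If $y\in E^3$, one of the coefficients $\varphi(y-z)$ in the sum is at least $2^{-m}$. Hence, for every Borel function $H\ge0$,
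\begin{equation}\label{eqAveragePoint}
\Exp\,H(\tau(y))\le C\int_{Q_1(y)}H\qquad(y\in E^3).
\end{equation}

Let $\alpha:\R^m\to[0,1]$ be smooth, equal to $1$ on $E^1$ and supported in $E^2$, with derivatives up to order $k$ bounded independently of $E$. Define
\[
\Phi(x)=\tau\bigl(x+\alpha(x)(R(x)-x)\bigr).
\]
Let $\omega=1/\rho$ on $\supp\alpha$ and $\omega=1$ elsewhere. Then $\Phi$ is the identity outside $E^5$, and $\abs{D^s\Phi}\le C\omega^s$ for $1\le s\le k$.

Let $Q$ be a unit cube that meets $E^5$. The map $x\mapsto x+\alpha(x)(R(x)-x)$ sends $Q\setminus T$ into $Q$. We use \eqref{eqAveragePoint} and Lemma~\ref{lemRetraction}$(i)$ on $\supp\alpha$, and the change of variables $\tau$ on its complement, to obtain
\begin{equation}\label{eqAverageCube}
\Exp\int_Q\omega^{kq}\,H\circ\Phi\le C\int_{Q^1}H.
\end{equation}
If $Q$ meets $E$, then \eqref{eqAveragePoint} also gives, for the faces $P$ of $Q$ of dimension $d\le\ell$,
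\begin{equation}\label{eqAverageFace}
\Exp\sum_P\int_{[-1,1]^d}H\circ\tau\circ\pi_P\le C\int_{Q^1}H.
\end{equation}

Given $h\in W^{1,p}(\Omega)$, approximate $h$ by smooth functions with summable errors and apply \eqref{eqAverageCube} and \eqref{eqAverageFace} to the errors. This shows that, almost surely, $h\circ\Phi\in W^{1,p}_{\mathrm{loc}}(\Omega\setminus T)$ and $h\circ\tau\circ\pi_P\in W^{1,p}$, and that the chain rule holds for both. We apply this to the functions \eqref{eqCountable} associated with $w$. By Lemma~\ref{lemComposition} and \eqref{eqAverageCube}, almost surely $\tilde w=w\circ\Phi$ belongs to $\cW^{k,p}(\Omega;N)$, and
\begin{equation}\label{eqPointwise}
F_1(\tilde w)\le C\omega^k\,F_1(w)\circ\Phi,\qquad\abs{D\tilde w}\le C\omega\,\abs{Dw}\circ\Phi.
\end{equation}

We now choose the vectors $a_z$. To each unit cube $Q$ meeting $E^5$ we attach at most three random variables. These are the integral in \eqref{eqAverageCube} for $H=G(F_1(w))$ and for $H=\min\{\abs{Dw},t\}^{kp}$, and, if $Q$ meets $E$, the sum in \eqref{eqAverageFace} for $H=F_1(w)^p$. We discard those with infinite expectation. Each of them depends only on the $a_z$ at the vertices of $Q$, so each $a_z$ affects at most $n_0=3\cdot2^m$ of them.

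Fix the vectors $a_z$ one after another. By Markov's inequality, each $a_z$ can be chosen so that every conditional expectation that it affects is multiplied by at most $n_0+1$, and so that the exceptional null event above keeps conditional probability zero. At the end, each random variable is at most $(n_0+1)^{2^m}$ times its expectation. Thus \eqref{eqAverageCube} and \eqref{eqAverageFace} hold without $\Exp$, for these functions $H$ and all the cubes at once.

Assertions $(i)$ and $(ii)$ follow from \eqref{eqPointwise} and \eqref{eqDoubling} by summing over the unit cubes that meet $A$.

Finally, let $Q$ be a unit cube that meets $E$. By \eqref{eqKato}, Lemma~\ref{lemSobolev} applies to the functions $h_s=\abs{\nabla^sw}\circ\tau\circ\pi_P$, since $d\le\ell\le kp$. As $\Phi=\tau\circ R$ on $E^1$, Lemma~\ref{lemRetraction}$(ii)$ gives
\begin{align*}
\int_{E\cap Q}\abs{D\tilde w}^{kp}
&\le C\sum_P\int\bigl(\abs{Dw}\circ\tau\circ\pi_P\bigr)^{kp}\\
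&\le C\Bigl(\sum_P\int\bigl(F_1(w)\circ\tau\circ\pi_P\bigr)^p\Bigr)^k
\le C\Bigl(\int_{Q^1}F_1(w)^p\Bigr)^k.
\end{align*}
This implies $(iii)$.
\end{proof}

\section{Approximation in open sets}\label{secLocal}

This section is devoted to the following local form of Theorem~\ref{thmMain}.

\begin{proposition}\label{propLocal}
Let $\Omega\subset\R^m$ be a bounded open set and let $K\subset\Omega$ be compact. Every $u\in\cW^{k,p}(\Omega;N)$ is the strong limit of a sequence $(v_n)$ in $\cW^{k,p}(\Omega;N)$ such that $Dv_n\in L^{kp}(K)$ for every $n$.
\end{proposition}

If $kp\ge m$, then $Du\in L^{kp}(K)$ by \eqref{eqKato} and Lemma~\ref{lemSobolev}, and there is nothing to prove. We thus assume that $kp<m$. We take an admissible function $G$ such that the measure
\[
\mu=G(\abs{\nabla^ku})\dif x
\]
is finite on $\Omega$.

For a cube $Q$, we denote by $rQ$ the concentric cube whose side is $r$ times as long. Let $0<\theta\le1/100$ be a parameter, to be fixed in \eqref{eqTheta} in terms of $m$, $k$, $p$ and $q$. Given $0<\eta_0\le1$ and $\lambda\ge1$, we set
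\[
\eta_j=\eta_0\theta^j,\qquad c_j=\lambda\,\theta^{-(k-\frac12)j}\qquad(j\ge0).
\]
A \emph{cube of generation $j$} is a closed cube of the grid $\eta_j\Z^m$. Let $\cU_0$ be the family of cubes of generation $0$ that meet $K$. We fix $\eta_0$ so small that $6Q\subset\Omega$ for every $Q\in\cU_0$.

Below, $C$ denotes constants that depend only on $m$, $k$, $p$ and $q$. Constants $C'$ may also depend on $\theta$, $\eta_0$, $u$ and $G$, but neither on $\lambda$ nor on the generation.

\medskip
\emph{We begin by selecting the bad cubes, from coarse to fine scales. Around each of them we choose a larger cube whose boundary carries little energy. What lies well inside these larger cubes is not examined at later generations.}
\medskip

Assume that a finite family $\cU_j$ of cubes of generation $j$ has been defined, and set
\[
U_j=\bigcup_{Q\in\cU_j}Q,\qquad V_j=\bigcup_{Q\in\cU_j}3Q.
\]
A cube $Q\in\cU_j$ is \emph{good} if
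\[
\mu(3Q)\le G(c_j)\,\abs{3Q},
\]
and it is \emph{bad} otherwise. Let $\cB_j$ be the family of bad cubes. We only consider values of $\lambda$ so large that every $Q\in\cU_0$ is good and satisfies
\begin{equation}\label{eqInitial}
\fint_{3Q}\abs{\nabla^su}\le\lambda\eta_0^{k-s}\qquad(1\le s\le k).
\end{equation}

For $Q\in\cB_j$ and $r\in[4,5]$, the shell $(\partial(rQ))^{40\eta_{j+1}}$ is contained in $6Q$. A given point belongs to this shell only for $r$ in an interval of length $160\theta$. By averaging, there exists $r_Q\in[4,5]$ such that the shell $S_Q=(\partial(r_QQ))^{40\eta_{j+1}}$ satisfies
\begin{equation}\label{eqShell}
\mu(S_Q\cap V_j)\le160\,\theta\,\mu(6Q\cap V_j).
\end{equation}
We define
\[
E_j=\bigcup_{Q\in\cB_j}r_QQ,\qquad D_j=\bigcup_{Q\in\cB_j}3Q,
\]
and we let $\cU_{j+1}$ be the family of cubes of generation $j+1$ that meet $(U_j\setminus E_j)^{10\eta_{j+1}}$.

Every point of $U_j\setminus E_j$ lies in a good cube. Hence each $Q\in\cU_{j+1}$ has a \emph{parent}, by which we mean a good cube $\hat Q\in\cU_j$ such that $6Q\subset3\hat Q$. We also have $V_{j+1}\subset(U_j\setminus E_j)^{12\eta_{j+1}}$, and consequently
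\begin{gather}
V_{j+1}\cup D_j\subset V_j,\qquad V_{j+1}\cap D_j=\emptyset,\label{eqDisjoint}\\
V_{j+1}\cap(r_QQ)^{40\eta_{j+1}}\subset S_Q\qquad\text{for every }Q\in\cB_j.\label{eqInShell}
\end{gather}
Since the cubes $3Q$ have bounded overlap and $G(t)\ge t^p$, the definition of a bad cube gives
\begin{equation}\label{eqMeasure}
\sum_{i\ge j}\sum_{Q\in\cB_i}\abs{6Q}\le C\sum_{i\ge j}\frac{\mu(\Omega)}{G(c_i)}\le C'c_j^{-p}.
\end{equation}

\medskip
\emph{The test for a good cube involves only the derivative of order $k$. The thresholds $c_j$ grow fast enough for the lower order derivatives to be controlled as well.}

\begin{claim}\label{claimGood}
There exists $L=L(m,k,\theta)\ge1$ such that, for every good cube $Q\in\cU_j$, there is a function $h_Q\ge0$ satisfying
\[
F_{\eta_j}(u)\le Lc_j+h_Q\quad\text{almost everywhere in }3Q,\qquad\int_{3Q}G(h_Q)\le C\mu(3Q).
\]
\end{claim}

\begin{proof}[Proof of the claim]
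Write $g_s=\abs{\nabla^su}$. We first prove by downward induction on $s$ that, for some constants $L_s=L_s(m,k,\theta)$ and every good cube $Q\in\cU_j$,
\begin{equation}\label{eqAverages}
\fint_{3Q}g_s\le L_s\,c_j\,\eta_j^{k-s}\qquad(1\le s\le k).
\end{equation}
For $s=k$ this is Jensen's inequality. For $s<k$, let $Q_j=Q,Q_{j-1},\dots,Q_0$ be a chain of successive parents. By \eqref{eqKato}, \eqref{eqInitial} and the Poincar\'e inequality,
\begin{align*}
\fint_{3Q}g_s&\le\fint_{3Q_0}g_s+C\theta^{-m}\sum_{i<j}\eta_i\fint_{3Q_i}g_{s+1}\\
&\le c_0\eta_0^{k-s}+C\theta^{-m}L_{s+1}\sum_{i<j}c_i\eta_i^{k-s}.
\end{align*}
The sequence $c_i\eta_i^{k-s}=\lambda\eta_0^{k-s}\theta^{-(s-\frac12)i}$ increases geometrically, so \eqref{eqAverages} follows.

Next, define on $3Q$ the operator
\[
\mathcal Ih(x)=\frac{c}{\eta_j}\int_{3Q}\frac{h(y)}{\abs{x-y}^{m-1}}\dif y,
\]
where $c=c(m)>0$ is such that $\mathcal I1\le1$. Its kernel is symmetric, so Jensen's inequality gives $\int_{3Q}G(\mathcal Ih)\le\int_{3Q}G(h)$ for $h\ge0$. By \eqref{eqKato} and the pointwise Poincar\'e inequality \cite[Lemma 7.16]{GT},
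\[
g_s\le\fint_{3Q}g_s+C\eta_j\,\mathcal Ig_{s+1}\qquad\text{almost everywhere in }3Q.
\]
Iterating this inequality and using \eqref{eqAverages}, we obtain the claim with $h_Q=C\sum_{i=0}^{k-1}\mathcal I^ig_k$.
\end{proof}

We record two consequences. First, let $Q\in\cB_j$. Then $j\ge1$, and $6Q\subset3\hat Q$ for a good cube $\hat Q\in\cU_{j-1}$. Since $F_{\eta_{j+1}}\le\theta^{-2k}F_{\eta_{j-1}}$, Claim~\ref{claimGood} and \eqref{eqDoubling} give
\begin{equation}\label{eqBadCube}
\mu(6Q)\le\int_{6Q}G(F_{\eta_{j+1}}(u))\le C'G(c_j)\abs{3Q}\le C'\mu(3Q).
\end{equation}
Second, set
\[
t_j=2Lc_j\eta_j^{k-1}=2L\lambda\eta_0^{k-1}\theta^{-j/2}.
\]
If $Q\in\cU_j$ is good, then $h_Q>c_j$ almost everywhere in $3Q\cap\{\abs{Du}>t_j\}$. Such cubes $3Q$ cover $U_{j+1}$, so Chebyshev's inequality gives
\begin{equation}\label{eqLevel}
\bigl|U_{j+1}\cap\{\abs{Du}>t_j\}\bigr|\le C\frac{\mu(\Omega)}{G(c_j)}\le C'c_j^{-p}.
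\end{equation}

\medskip
\emph{We now compare the energy in the shells with the energy of the bad cubes. The comparison is local, and its constant does not depend on $\theta$.}
\medskip

For a Borel set $A$, let $\cB_j(A)$ be the family of cubes $Q\in\cB_j$ such that $6Q$ meets $A^{30\eta_{j+1}}$.

\begin{claim}\label{claimShell}
There exists $C_1=C_1(m)$ such that
\begin{align*}
\sum_{Q\in\cB_j(A)}\mu(3Q)&\le C_1\,\mu\bigl(D_j\cap A^{20\eta_j}\bigr),\\
\sum_{Q\in\cB_j(A)}\mu(S_Q\cap V_j)&\le C_1\theta\,\mu\bigl(D_j\cap A^{20\eta_j}\bigr).
\end{align*}
\end{claim}

\begin{proof}[Proof of the claim]
Let $Q\in\cB_j(A)$. The set $6Q\cap V_j$ is covered by a bounded number of cubes $3Q'$ that meet $6Q$, with $Q'\in\cU_j$. All of them are contained in $A^{20\eta_j}$. If $Q'$ is good, then $\mu(3Q')\le\mu(3Q)$. Hence
\[
\mu(3Q)\le\mu(6Q\cap V_j)\le C(m)\sum_{\substack{Q'\in\cB_j\\3Q'\cap6Q\ne\emptyset}}\mu(3Q').
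\]
We sum over $Q$, and we use the bounded overlap of the cubes together with \eqref{eqShell}.
\end{proof}

With $C_0$ given by Proposition~\ref{propOperation}, we fix $\theta$ so that
\begin{equation}\label{eqTheta}
C_0C_1\theta\le\tfrac12\qquad\text{and}\qquad(C_0+1)\,\theta^{1/2}\le\tfrac12.
\end{equation}

\medskip
\emph{The map is modified in the opposite order, starting from a fine generation $J$ and ending with generation $0$.}
\medskip

Given $J\ge1$, set $w_{J+1}=u$. For $j=J,\dots,0$, let $w_j$ be the map given by Proposition~\ref{propOperation} applied with
\[
w=w_{j+1},\qquad E=E_j,\qquad\eps=\eta_{j+1},\qquad t=t_{J+1}.
\]
If $E_j$ is empty, we take $w_j=w_{j+1}$. The map $w_j$ and its covariant derivatives agree with those of $u$ almost everywhere outside
\[
Z_j=\bigcup_{i=j}^JE_i^{10\eta_{i+1}},
\]
and $\abs{Z_j}\le C'c_j^{-p}$ by \eqref{eqMeasure}.

\begin{claim}\label{claimEnergy}
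There exists a constant $\Lambda$, independent of $\lambda$, $J$ and $j$, such that for every Borel set $A$ and every $0\le j\le J+1$,
\[
\int_{A\cap Z_j}G(F_{\eta_j}(w_j))\le\Lambda\,\mu\bigl(V_j\cap A^{20\eta_j}\bigr).
\]
\end{claim}

\begin{proof}[Proof of the claim]
We argue by downward induction on $j$, starting from $Z_{J+1}=\emptyset$. Write $\eps=\eta_{j+1}$ and $\hat E=E_j^{10\eps}$. Outside $\hat E$, the covariant derivatives of $w_j$ are those of $w_{j+1}$. Since $F_{\eta_j}\le F_\eps$, the induction hypothesis gives
\begin{equation}\label{eqOutside}
\int_{(A\cap Z_j)\setminus\hat E}G(F_{\eta_j}(w_j))\le\Lambda\,\mu\bigl(V_{j+1}\cap A^{20\eta_j}\bigr).
\end{equation}

Let $A_*=(A\cap\hat E)^{10\eps}$. We apply Proposition~\ref{propOperation}$(i)$, split $A_*$ into $A_*\setminus Z_{j+1}$ and $A_*\cap Z_{j+1}$, and use the induction hypothesis again:
\[
\int_{A\cap\hat E}G(F_{\eta_j}(w_j))\le C_0\int_{A_*}G(F_\eps(u))+C_0\Lambda\,\mu\bigl(V_{j+1}\cap A_*^{20\eps}\bigr).
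\]
The set $A_*^{20\eps}$ is contained in $A^{30\eps}\cap E_j^{40\eps}$. It is therefore covered by the cubes $(r_QQ)^{40\eps}\subset6Q$ with $Q\in\cB_j(A)$. We estimate the first term by \eqref{eqBadCube} and the second one by \eqref{eqInShell}. Claim~\ref{claimShell} then gives
\begin{equation}\label{eqInside}
\int_{A\cap\hat E}G(F_{\eta_j}(w_j))\le\bigl(C_0C_1C'+C_0C_1\theta\Lambda\bigr)\,\mu\bigl(D_j\cap A^{20\eta_j}\bigr),
\end{equation}
where $C'$ is the constant in the bound $\int_{6Q}G(F_\eps(u))\le C'\mu(3Q)$ from \eqref{eqBadCube}.

Take $\Lambda=2C_0C_1C'$. By \eqref{eqTheta}, the factor in \eqref{eqInside} is at most $\Lambda$. By \eqref{eqDisjoint}, the sets $V_{j+1}$ and $D_j$ are disjoint subsets of $V_j$. Adding \eqref{eqOutside} and \eqref{eqInside} completes the induction.
\end{proof}

\medskip
\emph{It remains to estimate the first derivative in $L^{kp}$. Here we can afford to lose a constant factor at each generation, because the contributions of the successive generations decay geometrically.}

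\begin{claim}\label{claimIntegrability}
For each fixed $\lambda$, the integral $\int_K\min\{\abs{Dw_0},t_{J+1}\}^{kp}$ is bounded independently of $J$.
\end{claim}

\begin{proof}[Proof of the claim]
Set
\[
f_j=\min\{\abs{Dw_j},t_{J+1}\}^{kp},\qquad Y_j=\int_{U_j\cap\{\abs{Dw_j}>t_j\}}f_j.
\]
For every Borel set $S\subset U_j$ we have
\begin{equation}\label{eqSplit}
\int_Sf_j\le Y_j+t_j^{kp}\abs S.
\end{equation}
Let $j\le J$, and write again $\eps=\eta_{j+1}$ and $\hat E=E_j^{10\eps}$. We split the integral that defines $Y_j$ into three parts.

We begin with $E_j$. If $x\in E_j$, then $Q_{30\eps}(x)\subset6Q$ for some $Q\in\cB_j$. By Claim~\ref{claimEnergy} and \eqref{eqBadCube},
\[
\int_{Q_{10\eps}(x)}G(F_\eps(w_{j+1}))\le\int_{6Q}G(F_\eps(u))+\Lambda\mu(6Q)\le C'\eps^mG(c_j).
\]
Since $G(t)/t^p$ is nondecreasing, we have $t^p\le c_j^p\bigl(1+G(t)/G(c_j)\bigr)$ for every $t\ge0$. The average of $F_\eps(w_{j+1})^p$ over $Q_{10\eps}(x)$ is thus at most $C'c_j^p$. Proposition~\ref{propOperation}$(iii)$ yields
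\[
\int_{E_j\cap Q_\eps(x)}\abs{Dw_j}^{kp}\le C'\eps^m\bigl(\eps^{k-1}c_j\bigr)^{kp}\le C'\eps^mt_j^{kp}.
\]
Summing over a maximal $\eps$-separated subset of $E_j$ and using \eqref{eqMeasure}, we get
\[
\int_{E_j}f_j\le C't_j^{kp}\abs{\hat E}\le C't_j^{kp}c_j^{-p}.
\]

Next, the $10\eps$-neighborhood of $(U_j\cap\hat E)\setminus E_j$ is contained in $U_{j+1}\cap E_j^{20\eps}$. By Proposition~\ref{propOperation}$(ii)$, \eqref{eqSplit} and \eqref{eqMeasure},
\[
\int_{(U_j\cap\hat E)\setminus E_j}f_j\le C_0Y_{j+1}+C't_{j+1}^{kp}c_j^{-p}.
\]

Finally, on $U_j\setminus\hat E\subset U_{j+1}$ we have $Dw_j=Dw_{j+1}$. Up to a null set, the part of this set where $\abs{Dw_j}>t_j$ is contained in
\[
Z_{j+1}\cup\bigl(U_{j+1}\cap\{\abs{Du}>t_j\}\bigr).
\]
By \eqref{eqSplit}, \eqref{eqMeasure} and \eqref{eqLevel}, it contributes at most $Y_{j+1}+C't_{j+1}^{kp}c_j^{-p}$.

Since $t_{j+1}=\theta^{-1/2}t_j$, we have proved that
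\[
Y_j\le(C_0+1)Y_{j+1}+C't_j^{kp}c_j^{-p}\qquad(0\le j\le J).
\]
By \eqref{eqLevel}, we also have $Y_{J+1}\le C't_{J+1}^{kp}c_{J+1}^{-p}$. Moreover,
\[
t_j^{kp}c_j^{-p}=t_0^{kp}\lambda^{-p}\,\theta^{j(k-1)p/2}\le t_0^{kp}\,\theta^{j/2}.
\]
It follows from \eqref{eqTheta} that
\[
Y_0\le C't_0^{kp}\sum_{j\ge0}\bigl((C_0+1)\theta^{1/2}\bigr)^j\le2C't_0^{kp}.
\]
We conclude by applying \eqref{eqSplit} with $j=0$ and $S=K$.
\end{proof}

\medskip
\emph{We complete the proof by letting first $J$, and then $\lambda$, tend to infinity.}
\medskip

Denote by $w^J$ the map $w_0$ constructed from generation $J$. The set
\[
Z=\bigcup_{j\ge0}E_j^{10\eta_{j+1}}\subset V_0
\]
does not depend on $J$, and $\abs Z\le C'\lambda^{-p}$ by \eqref{eqMeasure}. Outside $Z$, the map $w^J$ and its covariant derivatives agree almost everywhere with those of $u$.

The integral $\int_{V_0}G(F_{\eta_0}(u))$ is finite by Claim~\ref{claimGood}, and it does not depend on $\lambda$. Claim~\ref{claimEnergy} therefore gives
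\begin{equation}\label{eqModular}
\int_ZG(\abs{\nabla^sw^J})\le\Lambda\mu(\Omega)+\int_{V_0}G(F_{\eta_0}(u))\le C'\qquad(1\le s\le k).
\end{equation}
As $G(t)/t^p\to\infty$, Lemma~\ref{lemCompact} applies to $(w^J)_J$ and provides a limit $v_\lambda\in\cW^{k,p}(\Omega;N)$. Since $t_{J+1}\to\infty$, Claim~\ref{claimIntegrability} and Fatou's lemma show that $Dv_\lambda\in L^{kp}(K)$.

The maps $v_\lambda$ and $u$ agree almost everywhere outside $Z$, together with their covariant derivatives. By \eqref{eqModular} and weak lower semicontinuity, we have for every $t>0$ and $1\le s\le k$
\[
\int_Z\abs{\nabla^sv_\lambda}^p\le t^p\abs Z+C'\frac{t^p}{G(t)}.
\]
Letting $\lambda\to\infty$ and then $t\to\infty$, we see that the left-hand side tends to $0$ as $\lambda\to\infty$. The same is true of $\int_Z\abs{\nabla^su}^p$, and $N$ is bounded. Hence $v_\lambda\to u$ strongly in $\cW^{k,p}(\Omega;N)$. This proves Proposition~\ref{propLocal}.\qed

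\section{Proofs of Theorems~\ref{thmMain}, \ref{thmCube} and~\ref{thmClosed}}\label{secProofs}

Proposition~\ref{propLocal} holds in every dimension. We can therefore pass to manifolds by working in a tubular neighborhood, a device also used in \cite{Detaille}.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $u\in\cW^{k,p}(M;N)$. By \eqref{eqFaa} and the continuity of composition in $L^p$, we have $u\circ\Theta_n\to u$ in $\cW^{k,p}(M;N)$ whenever the embeddings $\Theta_n$ converge to the identity in $C^k$ and take their values in the domain of $u$. Using dilations for the cube, or an inward flow if $M$ has a boundary, we may thus assume that $u\in\cW^{k,p}(M';N)$, where $M'$ is an $m$-dimensional manifold without boundary that contains $\overline M$.

Embed $M'$ in some space $\R^d$. Let $\Omega$ be a small bounded neighborhood of $\overline M$ in $\R^d$, and let $r:\overline\Omega\to M'$ be the nearest point projection. Since $r$ is a submersion, Lemma~\ref{lemComposition} shows that $u\circ r\in\cW^{k,p}(\Omega;N)$.

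Apply Proposition~\ref{propLocal} in $\R^d$, taking for $K$ a compact neighborhood of $\overline M$ in $\Omega$. We obtain a sequence $(v_n)$ that converges to $u\circ r$ in $\cW^{k,p}(\Omega;N)$. By Lemma~\ref{lemExtrinsic}, each $v_n$ is locally in $W^{k,p}$ in the interior of $K$.

By Fubini's theorem, after passing to a subsequence, the following holds for almost every small $z\in\R^d$. The maps $v_n(\cdot+z)|_M$ belong to $W^{k,p}(M;N)$, their covariant derivatives are given by the chain rule, and
\[
\nabla^sv_n(\cdot+z)\to\nabla^s(u\circ r)(\cdot+z)\quad\text{in }L^p(M)\qquad(0\le s\le k).
\]
Hence $u\circ r(\cdot+z)|_M$ belongs to the closure of $W^{k,p}(M;N)$ in $\cW^{k,p}(M;N)$. As $z\to0$, the maps $r(\cdot+z)$ converge to the identity in $C^k(\overline M)$, and the theorem follows.
\end{proof}

The necessity of the topological conditions rests on the next lemma. For the cube, this part of the result is due to Convent and Van Schaftingen \cite{CVS}.

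\begin{lemma}\label{lemHomotopy}
Let $kp<m$ and $\ell=\floor{kp}$. Let $\Sigma$ be a round $\ell$-sphere in $M=Q^m$, or the $\ell$-dimensional skeleton of a smooth triangulation of a closed manifold $M$. Assume that $u\in\cW^{k,p}(M;N)$ is smooth near $\Sigma$ and is the strong limit of smooth maps $u_n:M\to N$. Then $u|_\Sigma$ is homotopic to $u_n|_\Sigma$ for some $n$.
\end{lemma}

\begin{proof}
With the notation above, set $\Theta_z=r(\cdot+z)|_\Sigma$. By Fubini's theorem, there exist a subsequence and an arbitrarily small $z$ such that $\nabla^su_n\circ\Theta_z\to\nabla^su\circ\Theta_z$ in $L^p(\Sigma)$ for $0\le s\le k$.

Apply Lemma~\ref{lemSobolev} to the functions $\abs{\nabla^su_n}\circ\Theta_z$ on each $\ell$-simplex of $\Sigma$. It shows that the sequence $(\abs{Du_n}^{kp}\circ\Theta_z)$ is equi-integrable. By Vitali's theorem, $u_n\circ\Theta_z\to u\circ\Theta_z$ strongly in $W^{1,\ell}(\Sigma)$.

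Homotopy classes of continuous maps on $\Sigma$ are stable under strong convergence in $W^{1,\ell}$; see \cite{BN} and \cite[Section 4]{HL}. Thus $u_n\circ\Theta_z$ is homotopic to $u\circ\Theta_z$ for large $n$. It remains to deform $z$ to $0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thmCube} and~\ref{thmClosed}]
$(\Longleftarrow)$ Let $kp<m$ and $\ell=\floor{kp}$. We use the following two results.
\begin{itemize}
\item If $\pi_\ell(N)$ is trivial, then $C^\infty(\overline{Q^m};N)$ is dense in $W^{k,p}(Q^m;N)$ \cite{BPVS15}.
\item If $M$ is closed and every continuous map from its $\ell$-dimensional skeleton into $N$ extends continuously to $M$, then $C^\infty(M;N)$ is dense in $W^{k,p}(M;N)$ \cite[Section 8]{Detaille}. This assumption is the conjunction of the triviality of $\pi_\ell(N)$ and of the extension property of Hang and Lin \cite{HL}.
\end{itemize}
The inclusion of $W^{k,p}(M;N)$ into $\cW^{k,p}(M;N)$ is continuous, and its range is dense by Theorem~\ref{thmMain}. In both cases, smooth maps are therefore dense in $\cW^{k,p}(M;N)$.

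$(\Longrightarrow)$ Assume first that $M=Q^m$, and let $f\in C^\infty(\Sphere^\ell;N)$. For $x=(x',x'')\in\R^{\ell+1}\times\R^{m-\ell-1}$, set $u(x)=f(x'/\abs{x'})$. Since $kp<\ell+1$, we have $u\in W^{k,p}(Q^m;N)$. If $u$ is a limit of smooth maps, then Lemma~\ref{lemHomotopy} with $\Sigma=\{\abs{x'}=\frac12,\ x''=0\}$ shows that $f$ is homotopic to a constant. Hence $\pi_\ell(N)$ is trivial.

Assume now that $M$ is closed. Let $\Sigma$ be the $\ell$-dimensional skeleton of a smooth triangulation, and let $f:\Sigma\to N$ be continuous. Up to homotopy, we may assume that $f$ is Lipschitz. Let $\Sigma^*$ be the dual skeleton, which has dimension $m-\ell-1$.

The standard retraction from $M\setminus\Sigma^*$ onto $\Sigma$ has derivative bounded by $C/\dist(\cdot,\Sigma^*)$. We compose it with $f$, mollify at a scale equal to a small multiple of the regularized distance to $\Sigma^*$, and project back onto $N$. This gives a map $u\in C^\infty(M\setminus\Sigma^*;N)$ such that $u|_\Sigma$ is homotopic to $f$ and $\abs{D^su}\le C\dist(\cdot,\Sigma^*)^{-s}$ for $s\le k$. In particular, $u\in W^{k,p}(M;N)$.

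If smooth maps are dense in $\cW^{k,p}(M;N)$, then Lemma~\ref{lemHomotopy} shows that $f$ is homotopic to the restriction of a smooth map on $M$. By the homotopy extension property, $f$ extends continuously to $M$.
\end{proof}

\end{document}
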